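\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uu}{\underline{u}}
\newcommand{\lu}{\underline{\lambda}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
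\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Large data for the quintic NLSS]{On the Global Well-posedness of Quintic Nonlinear Schr\"odinger Systems on $\tor^3$ and $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we treat the large data problem for the energy-critical quintic nonlinear Schr\"odinger system with infinitely many components. On every rectangular 3-torus, rational or irrational, we prove that the defocusing system is globally well-posed in the whole energy space. This removes the smallness assumption from a theorem of Chen and Urban, and shows that their stability estimate for stationary states is valid for all time. The focusing system is shown to be globally well-posed below the mass-corrected ground state threshold. On $\R^3$, we prove global well-posedness and scattering for all data in the defocusing case, and in the sharp range below the ground state in the focusing case. The bounds do not depend on the number of components or on the occupation numbers.
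\end{abstract}

\maketitle

\section{Introduction}

This work concerns the quintic nonlinear Schr\"odinger system (NLSS) in three dimensions. It draws on three subjects: the dynamics of density operators, the energy-critical nonlinear Schr\"odinger equation (NLS) on $\R^3$, and the critical Cauchy theory on tori.

A mean-field model for fermions with a three-body contact interaction is
\[
i\pd_t\gamma=[-\D+\sigma\rho^2,\gamma],\qquad \rho(t,x)=\gamma(t,x,x),
\]
where $\gamma\ge0$ is a trace class operator. The sign $\sigma=1$ is \emph{defocusing}, and $\sigma=-1$ is \emph{focusing}. The eigenvalues $\lu=\{\lambda_j\}$ of $\gamma$ are constant in time, and the eigenfunctions $\uu=\{u_j\}$ can be chosen to solve
\begin{equation}\label{NLSS}
i\pd_tu_j=-\D u_j+\sigma\rho^2u_j,\qquad \rho=\sum_{k}\lambda_k|u_k|^2,\qquad j\in\N.
\end{equation}
The energy space $H^1_{\lu}$, with norm $(\sum_j\lambda_j\|u_j\|_{H^1}^2)^{1/2}$, is critical for this system.

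Chen and Urban \cite[Theorem 6.1]{CU} proved that \eqref{NLSS} is locally well-posed in $H^1_{\lu}$ on rectangular tori, and that small solutions are global. For $\sigma=1$ they also constructed stationary states of arbitrary mass, with a stability estimate that is valid while the perturbed solution exists. In their closing remark they ask for a global theory of the defocusing system with large data.

We answer this question, and we treat the focusing sign as well. For $\sigma=1$, every finite energy solution is global. For $\sigma=-1$, the same holds below the ground state threshold, with the usual mass correction on the torus. On $\R^3$ these solutions scatter, and the threshold is sharp. The precise statements are Theorems \ref{TorusThm} and \ref{EuclThm}.

For a single equation on $\R^3$, the defocusing theorem is due to Bourgain \cite{Bo} for radial data, and to Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT} in general; see also Killip and Vi\c{s}an \cite{KV3}. The focusing theorem was proved by Kenig and Merle \cite{KM} for radial data. The nonradial case was settled in higher dimensions in \cite{KV5,Do}, and only recently in dimension three, by Su and Zhao \cite{SZ}. A second proof is due to Chung and Han \cite{CH}.

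On tori, the critical local theory was developed by Herr, Tataru, and Tzvetkov \cite{HTT} and by Killip and Vi\c{s}an \cite{KVT}. Large defocusing data were treated by Ionescu and Pausader \cite{IP} on the standard 3-torus, by Strunk \cite{St} on rectangular 3-tori, and by Kwak \cite{Kw} in all dimensions. M.~Chen and Wang \cite{ChW} obtained the focusing result on the standard 3-torus, under thresholds of the kind introduced by Yue \cite{Yue}. For infinite systems, there are results on the cubic problem \cite{HKY,HR} and on mass-critical resonant systems \cite{YZ}. We know of no earlier large data result for the energy-critical system \eqref{NLSS}, on either domain.

The scalar theorems cannot be applied to \eqref{NLSS}, and we do not use them. We do use ideas from their proofs. We regard the system as one equation for a function with values in a Hilbert space. Rellich's theorem fails for such functions, but it holds after the components are mixed by a suitable unitary operator, and this is a symmetry of the equation. Following Kwak \cite{Kw}, we take limits of rescaled nonlinear solutions in place of a nonlinear profile decomposition. As in \cite{IP}, we work on short time intervals on the torus and use an extinction lemma. One proposition then gives both the existence of a minimal counterexample on $\R^3$, in the sense of \cite{KM}, and the passage from $\R^3$ to $\tor^3$.

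The minimal counterexample is excluded by an interaction Morawetz argument. From Su and Zhao \cite{SZ} we take the uniform $L^4$ bound, the control of low frequencies by a maximal function in time, the directional form of the ground state gap, and the choice of a radius by means of the density. Gaussian weights, and a radius selected by a Gaussian overlap, come from Chung and Han \cite{CH}. These two papers truncate the solution in frequency. We truncate the weight only, with a slowly varying cutoff as in \cite{KV3}, and estimate the errors by the double Duhamel trick of \cite{CKSTT}. This produces a \emph{bounded} functional of $\rho$ which is almost convex in time, by Kato's inequality. No long-time Strichartz estimate is needed, and frequency cascades do not form a separate case.

The paper is organized as follows. Sections \ref{sec-prelim} and \ref{sec-main} contain the notation and the main theorems. Sections \ref{sec-spaces} and \ref{sec-torus} give the local theory and the extinction lemma. In Sections \ref{sec-bubbles} and \ref{sec-minimal} we extract Euclidean limits and construct a minimal solution, which is analyzed in Sections \ref{sec-low} and \ref{sec-functional}. The proofs are completed in Section \ref{sec-proof}, and Section \ref{sec-stab} gives the application to stationary states.

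\section{Preliminaries}\label{sec-prelim}

Let $\tor^3=\R^3/(L_1\Z\times L_2\Z\times L_3\Z)$ with arbitrary $L_1,L_2,L_3>0$, and let $\M$ stand for $\R^3$ or $\tor^3$. We identify functions on $\tor^3$ with periodic functions on $\R^3$.

Let $\h=\ell^2(\N;\mathbb C)$, with norm $|\cdot|$. Setting $u=(\sqrt{\lambda_j}\,u_j)_{j\in\N}$, we have $\rho=|u|^2$ and $\|u\|_{H^1(\M;\h)}=\|\uu\|_{H^1_{\lu}}$. Components with $\lambda_j=0$ play no role, and \eqref{NLSS} becomes
\begin{equation}\label{NLS}
i\pd_tu+\D u=\sigma F(u),\qquad F(u):=|u|^4u,\qquad u(0)=u_0.
\end{equation}
We study \eqref{NLS} for general $\h$-valued data, with no orthogonality assumption. If $u$ is a solution and $U$ is unitary on $\h$, then $Uu$ is a solution.

Let $P_{\le N}$ be the Fourier multiplier with symbol $\varphi_0(\xi/N)$, where $0\le\varphi_0\le1$ is smooth, radial, equal to $1$ for $|\xi|\le1$, and supported in $|\xi|\le2$. Put $P_N=P_{\le N}-P_{\le N/2}$ and $u_N=P_Nu$. Sums over $N$ are dyadic. On $\tor^3$ they start at $N=1$, with $P_1:=P_{\le1}$.

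We use the following conventions.
\begin{enumerate}[label=\textbullet]
\item Implicit constants may depend on $L_1,L_2,L_3$.
\item $\|\cdot\|_p$ is the spatial $L^p$ norm, and $L^p(I)$ means $L^p(I\times\M)$.
\item $\dot H^1(\R^3)$ consists of the $L^6$ functions with gradient in $L^2$.
\item $\cM$ is the Hardy--Littlewood maximal operator, on $\R$ or on $\R^3$.
\item $\Gamma_s(z):=e^{-|z|^2/s^2}$ for $s>0$ and $z\in\R^3$.
\end{enumerate}
Sobolev inequalities hold for $\h$-valued functions with the scalar constants, because $|\n|u||\le|\n u|$. Bernstein and dispersive inequalities follow from kernel bounds. Strichartz estimates follow from the scalar ones by Minkowski's inequality.

We measure the size of a solution by the scale-invariant quantity
\[
Z_I(u):=\sum_NN^2\|u_N\|_{L^6(I)}^6,
\]
a variant of the norm in \cite{IP}. Suppose that $u$ is bounded by $K$ in the energy space, and let $\beta=\sup_NN^{1/3}|u_N|$. Then
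\[
|u|\lesssim\sum_N\min(KN^{1/2},\beta N^{-1/3})\lesssim K^{2/5}\beta^{3/5},
\]
and therefore
\begin{equation}\label{L10}
\|u\|_{L^{10}(I)}^{10}\lesssim K^4Z_I(u).
\end{equation}

\section{Global Well-posedness of the Quintic NLSS}\label{sec-main}

Let $W(x)=(1+|x|^2/3)^{-1/2}$, so that $-\D W=W^5$, and put $G:=\|\n W\|_2^2=\|W\|_6^6$. The focusing energy of $W$ is $G/3$. The sharp Sobolev inequality reads
\begin{equation}\label{Sob}
\|f\|_6^6\le G^{-2}\|f\|_*^6,\qquad \|f\|_*^2:=\|\n f\|_2^2+c_*\|f\|_2^2.
\end{equation}
On $\R^3$ we take $c_*=0$, by \cite{Au,Ta}. On $\tor^3$ we fix any $c_*>0$ for which \eqref{Sob} holds; such constants exist by \cite{HV}. Define
\[
E(f):=\frac12\|\n f\|_2^2+\frac\sigma6\|f\|_6^6,\qquad E_*(f):=\frac12\|f\|_*^2+\frac\sigma6\|f\|_6^6.
\]
Both are conserved, and they agree on $\R^3$. In the focusing case we will assume
\begin{equation}\label{threshold}
E_*(u_0)<G/3,\qquad \|u_0\|_*^2<G.
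\end{equation}
The space $X^1$ in the next theorem is the space $X^1_{\lu}$ of \cite{CU}; see Section \ref{sec-spaces}.

\begin{theorem}[Global well-posedness on $\tor^3$]\label{TorusThm}
Let $u_0\in H^1(\tor^3;\h)$. Suppose that $\sigma=1$, or that $\sigma=-1$ and \eqref{threshold} holds. Then \eqref{NLS} has a unique solution $u\in C(\R;H^1)$ that belongs to $X^1(I)$ for all bounded intervals $I$. If $|I|\le1$, then
\begin{equation}\label{TorusBound}
\|u\|_{X^1(I)}+\|\rho\|_{L^5(I)}\le C(E_*(u_0)).
\end{equation}
The map $u_0\mapsto u\in X^1([-T,T])$ is locally Lipschitz for every $T>0$.
\end{theorem}

\begin{theorem}[Global well-posedness and scattering on $\R^3$]\label{EuclThm}
Let $u_0\in\dot H^1(\R^3;\h)$. Suppose that $\sigma=1$, or that $\sigma=-1$ and \eqref{threshold} holds. Then \eqref{NLS} has a unique solution $u\in C(\R;\dot H^1)\cap L^{10}(\R)$. It satisfies $\|\rho\|_{L^5(\R)}\le C(E(u_0))$, and $e^{-it\D}u(t)$ converges in $\dot H^1$ as $t\to\pm\infty$.
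\end{theorem}

\begin{rem}
On $\R^3$, both conditions in \eqref{threshold} are sharp, already for one component. Indeed, $W$ does not scatter, and data of finite variance with $E<G/3$ and $\|\n u_0\|_2^2>G$ blow up \cite{KM}. On $\tor^3$, the level $G/3$ is optimal for the bound \eqref{TorusBound}; see Remark \ref{SharpRem}. We do not claim that \eqref{threshold} is necessary for global existence. We also do not prove the three-dimensional analogue of the conditional theorem in \cite{KV5}, which assumes only $\sup_t\|\n u(t)\|_2^2<G$.
\end{rem}

To treat the two signs together, let $E^\sharp=\infty$ if $\sigma=1$ and $E^\sharp=G/3$ if $\sigma=-1$. For $E_0<E^\sharp$, set
\[
\cA(E_0):=\big\{f:\ E_*(f)\le E_0,\ \text{and }\|f\|_*^2\le G\text{ if }\sigma=-1\big\}.
\]
By \eqref{Sob},
\begin{equation}\label{trap}
\|f\|_*^2\le3E_*(f)\qquad\text{whenever }\sigma=1\text{ or }\|f\|_*^2\le G.
\end{equation}
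In the focusing case $3E_0<G$. Hence, by continuity, $\cA(E_0)$ is invariant under the flow for both signs.

\section{Function Spaces and the Euclidean Local Theory}\label{sec-spaces}

On $\tor^3$, we label the characters $\exp(2\pi i\sum_a\xi_ax_a/L_a)$ by $\xi\in\Z^3$. A \emph{cube of side $M$} is a translate $C$ of $\{0,\dots,M-1\}^3$, and $P_C$ is the sharp projection onto it. For $u=(u^{(j)})_{j\in\N}$, define
\[
\|u\|_{X^s(I)}^2:=\sum_{j,\xi}\la\xi\ra^{2s}\big\|\widehat{e^{-it\D}u^{(j)}(t)}(\xi)\big\|_{U^2(I)}^2,
\]
and define $Y^s(I)$ with $V^2$ in place of $U^2$. We refer to \cite[Section 2]{HTT} for $U^2$ and $V^2$. We only need the following properties, for $|I|\le1$.
\begin{enumerate}[label=(\arabic*)]
\item $X^s\hookrightarrow Y^s\hookrightarrow L^\infty_tH^s_x$ and $\|e^{it\D}f\|_{X^s}\lesssim\|f\|_{H^s}$. The norm on a union of two adjacent intervals is controlled by the sum of the two norms.
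\item If $C$ is a cube of side $M$ and $p>10/3$, then
\begin{equation}\label{Strich}
\|P_Cu\|_{L^p(I)}\lesssim_p M^{\frac32-\frac5p}\|P_Cu\|_{Y^0(I)}.
\end{equation}
\item If $t_0\in I$ and $f\in L^1_tL^2_x$, then
\begin{equation}\label{dual}
\Big\|\int_{t_0}^te^{i(t-t')\D}f(t')\,dt'\Big\|_{X^0(I)}\lesssim\sup_{\|g\|_{Y^0(I)}\le1}\Big|\int_I\int\la f,g\ra\,dx\,dt\Big|.
\end{equation}
\end{enumerate}
For scalar functions, \eqref{Strich} is the estimate of \cite{KVT}, which rests on \cite{BD}, and \eqref{dual} is \cite[Proposition 2.11]{HTT}. The $\h$-valued forms follow by Minkowski's inequality and $\ell^2$ duality.

The Euclidean local theory of \cite{CW,TV} and \cite[Section 3]{CKSTT} uses only Strichartz estimates, Sobolev embedding, and the pointwise bounds
\begin{equation}\label{pointwise}
\begin{aligned}
|F(u)-F(v)|&\lesssim(|u|+|v|)^4|u-v|,\\
|\n(F(u)-F(v))|&\lesssim|u|^4|\n(u-v)|+(|u|+|v|)^3|u-v||\n v|.
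\end{aligned}
\end{equation}
These are all valid in $\h$, so the same proofs give the following.

\begin{prop}\label{EuclLocal}
Every $u_0\in\dot H^1(\R^3;\h)$ generates a unique maximal solution, which lies in $C_t\dot H^1\cap L^{10}_{t,x}$ on compact time intervals and conserves energy. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $\|u\|_{L^\infty(I;\dot H^1)}+\|u\|_{L^{10}(I)}\le K$, then
\[
\sum_N\|\n u_N\|^2_{L^q_tL^r_x}+\|\n F(u)\|_{L^1_tL^2_x\cap L^{10/7}_{t,x}}\le C(K)
\]
on $I$, for $\frac2q+\frac3r=\frac32$ and $2\le q\le\infty$. Also, $e^{-it\D}u(t)$ converges in $\dot H^1$ at both ends of $I$, so $u$ extends beyond any finite endpoint.
\item If $\|\n u_0\|_2\le K$, $0\in I$, and $\|e^{it\D}u_0\|_{L^{10}(I)}\le\delta(K)$, then $u$ exists on $I$ and $\|u\|_{L^{10}(I)}\le1$.
\item If $\|\n u_0\|_2$ is small, then $u$ is global and $\|u\|_{L^\infty_t\dot H^1}^6+Z_\R(u)\lesssim\|\n u_0\|_2^6$.
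\item If $u$ is as in {\rm(i)}, $0\in I$, and $u_n(0)\to u(0)$ in $\dot H^1$, then $u_n$ exists on $I$ for large $n$, and $u_n\to u$ in $L^\infty(I;\dot H^1)\cap L^{10}(I)$.
\end{enumerate}
\end{prop}

By (i), Bernstein's inequality, and \eqref{L10}, the quantities $Z_I(u)$ and $\|u\|_{L^{10}(I)}$ control each other for solutions that are bounded in $\dot H^1$.

\section{Nonlinear Estimates on $\tor^3$}\label{sec-torus}

For dyadic $M\ge1$, let $\cF_M\ge0$ be the Fej\'er kernel, whose multiplier is $\prod_a(1-|\xi_a|/M)_+$. Define
\begin{gather*}
\Sigma_Mf:=(\cF_M*|f|^2)^{1/2},\qquad \|f\|_{\Sigma(I)}:=\sup_MM^{-1/4}\|\Sigma_Mf\|_{L^4(I)},\\
\|u\|_{D(I)}:=\sup_NN^{-7/24}\|u_N\|_{L^{24}(I)}.
\end{gather*}
Comparing Fourier coefficients gives $(\Sigma_Mf)^2=M^{-3}\sum_C|P_Cf|^2$, where the sum is over all cubes of side $M$. Each frequency lies in $M^3$ of these cubes. Thus \eqref{Strich} implies
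\begin{equation}\label{SigmaStrich}
\|\Sigma_Mf\|_{L^p(I)}\lesssim_p M^{\frac32-\frac5p}\|f\|_{Y^0(I)},\qquad p>10/3,
\end{equation}
and in particular $\|f\|_\Sigma\lesssim\|f\|_{Y^0}$. By \eqref{Strich}, and by interpolation between $L^6$ and $L^\infty$,
\begin{equation}\label{DZ}
\|u\|_D+Z(u)^{1/6}\lesssim\|u\|_{Y^1},\qquad \|u\|_D\lesssim Z(u)^{1/24}\|u\|_{L^\infty_tH^1}^{3/4}.
\end{equation}

\begin{lemma}\label{SixLin}
For $|I|\le1$, with the sum taken over permutations $\pi$ of $\{1,2,3,4\}$,
\[
\int_I\!\int|f||g|\prod_{i=1}^4|v_i|\,dx\,dt\lesssim\|f\|_{\Sigma}\|g\|_{\Sigma}\sum_\pi\|v_{\pi(1)}\|_{Y^1}\|v_{\pi(2)}\|_{Y^1}\|v_{\pi(3)}\|_D\|v_{\pi(4)}\|_D.
\]
\end{lemma}

\begin{proof}
Decompose each $v_i$ dyadically. By symmetry, we consider $N_1\ge N_2\ge N_3\ge N_4$. The tensor product $V=\bigotimes_iP_{N_i}v_i$ has Fourier support in $[-M,M]^3$ for some $M\sim N_1$. It is therefore reproduced by the product of the one-dimensional de la Vall\'ee Poussin kernels $2\cF_{2M}-\cF_M$. In one dimension $\cF_{2M}\le2\cF_M$, so $|V|\lesssim\cF_M*|V|$. By Cauchy--Schwarz and H\"older,
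\[
\iint|V||f||g|\lesssim\iint|V|\,\Sigma_Mf\,\Sigma_Mg\lesssim N_1^{1/2}\|V\|_{L^2(I)}\|f\|_\Sigma\|g\|_\Sigma.
\]
We place the four factors of $V$ in $L^4$, $L^6$, $L^{24}$, $L^{24}$, and obtain
\[
N_1^{1/2}\|V\|_{L^2(I)}\lesssim N_1^{-\frac14}N_2^{-\frac13}(N_3N_4)^{\frac7{24}}\|P_{N_1}v_1\|_{Y^1}\|P_{N_2}v_2\|_{Y^1}\|v_3\|_D\|v_4\|_D.
\]
Summing over $N_4\le N_3\le N_2$ leaves the factor $(N_2/N_1)^{1/4}$, and Schur's test finishes the proof.
\end{proof}

\begin{prop}\label{TorusLocal}
Every $u_0\in H^1(\tor^3;\h)$ generates a unique maximal solution, which lies in $C_tH^1\cap X^1$ on compact time intervals. It conserves the energy and the $L^2$ inner products of its components. If $|I|\le1$, $\|u\|_{L^\infty(I;H^1)}\le K$ and $Z_I(u)\le A$, then $u$ extends beyond the endpoints of $I$, and $\|u\|_{X^1(I)}\le C(K,A)$. Two such solutions satisfy
\[
\|u-v\|_{X^1(I)}\le C(K,A)\|u(t_0)-v(t_0)\|_{H^1},\qquad t_0\in I.
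\]
\end{prop}

\begin{proof}
Write $\mathcal I(u)=\int_{t_0}^te^{i(t-t')\D}F(u)\,dt'$. Apply \eqref{dual} to $P_{\le N}F$ and its gradient, use \eqref{pointwise} and Lemma \ref{SixLin}, and let $N\to\infty$. If $u,v$ have $X^1$ norm $\lesssim K$ and $D$ norm at most $2\delta\le K$, this gives
\begin{equation}\label{contraction}
\|\mathcal I(u)\|_{X^1}\lesssim K^3\delta^2,\qquad\|\mathcal I(u)-\mathcal I(v)\|_{X^1}\lesssim K^3\delta\|u-v\|_{X^1}.
\end{equation}
Take $\delta=\delta(K)$ small. Let $J=[t_0,t_1]$ be the longest interval of length at most $1$ on which the free evolution of $u(t_0)$ has $D$ norm at most $\delta$. This norm is continuous in $t_1$ and vanishes at $t_1=t_0$, because the high frequencies of $u(t_0)$ are small. By \eqref{contraction}, the contraction principle yields a solution on $J$ with $\|u\|_{X^1(J)}\lesssim K$. It is within $\delta/2$ of the free evolution in $D(J)$.

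If $|J|<1$, then $\|u\|_{D(J)}\ge\delta/2$, and so $Z_J(u)\ge c(K)>0$ by \eqref{DZ}. Hence a number of such steps bounded in terms of $K$ and $A$, in both time directions, covers the closure of $I$. For the difference bound and uniqueness, divide $I$ into intervals on which $Z(u)+Z(v)$ is small, and use \eqref{DZ} and \eqref{contraction}.

The inner products are conserved because $u\in C_tH^1\cap C^1_tH^{-1}$ and $\rho$ is real. Finally, for $v=P_{\le N}u$ we have
\[
\frac d{dt}E(v)=\sigma\re\int\big\la F(v)-P_{\le N}F(u),\ i\D v-i\sigma P_{\le N}F(u)\big\ra\,dx.
\]
As $N\to\infty$, $v\to u$ in $Y^1$ and in $L^{10}_{t,x}$. After an integration by parts in the term with $\D v$, Lemma \ref{SixLin} shows that the time integral of the right side tends to zero.
\end{proof}

A \emph{test profile} is a function $\psi:\R^3\to\h^3$ with $\hat\psi\in C_c^\infty(\R^3\setminus\{0\})$. We let $\psi^N$ denote $N^{3/2}\psi(N\cdot)$ on $\R^3$, and the periodization of this function on $\tor^3$. In the latter case $\|\psi^N\|_2\to\|\psi\|_2$ as $N\to\infty$. The next result is a form of the extinction lemma of \cite{IP}, in a norm that also controls the interaction with lower frequencies.

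\begin{lemma}\label{Extinction}
Let $N_n\to\infty$, $\kappa_n\to\infty$, $\tau_n\to0$, and $J_n=\{t:\kappa_nN_n^{-2}\le|t|\le\tau_n\}$. For a test profile $\psi$, the functions $g_n=e^{it\D}\psi^{N_n}$ on $\tor^3$ satisfy
\[
N_n^{-3/2}\|g_n\|_{L^\infty(J_n)}+\|g_n\|_{\Sigma(J_n)}\to0.
\]
\end{lemma}

\begin{proof}
We drop the index $n$. The $k$-th Fourier coefficient $c_k(t)$ of $|g|^2$ vanishes unless $|k|\lesssim N$. It is a sum over $|\xi|\lesssim N$, with an amplitude of size $N^{-3}$ that is smooth at scale $N$. The phase is linear in $\xi$, with slope $-2\pi\alpha k_1$ in $\xi_1$, where $\alpha=4\pi t/L_1^2$. Summing by parts twice in $\xi_1$ gives
\[
|c_k(t)|\lesssim\big(1+N\operatorname{dist}(\alpha k_1,\Z)\big)^{-2}.
\]
Divide the range $|k_1|\le M$ into $O(1+M|\alpha|)$ blocks, in each of which the points $\alpha k_1$ are $|\alpha|$-separated modulo $1$. For fixed $k_2,k_3$, each block contributes $O(1+(N|\alpha|)^{-1})$. Thus, for $M\lesssim N$,
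\begin{equation}\label{Weyl}
\|\Sigma_Mg(t)\|_\infty^2\lesssim\sum_{|k|_\infty\le M}|c_k(t)|\lesssim M^3\Big(\frac1M+|t|+\frac1{NM|t|}\Big).
\end{equation}
When $M$ is a large multiple of $N$, the middle sum bounds $\|g(t)\|_\infty^2$. This proves the $L^\infty$ assertion.

It remains to show that $\int_{J}\int(\Sigma_Mg)^4=o(M)$ for every sequence $M=M_n$. We may pass to subsequences. Note that $\int(\Sigma_Mg)^4dx\lesssim M^3$, which settles the case of bounded $M$. If $M/N\to\infty$, we use $\|\Sigma_Mg\|_{L^4(J)}\le\|g\|_{L^4(J)}\lesssim N^{1/4}$.

Suppose now that $M\to\infty$ and $M\lesssim N$. On the part of $J$ where $NM|t|\ge\kappa^{1/4}$, \eqref{Weyl} gives $\Sigma_Mg=o(M^{3/2})$. By \eqref{SigmaStrich} with $p=7/2$, this part contributes $o(M^{3/4})M^{1/4}$. The rest of $J$ is empty unless $M/N\le\kappa^{-3/4}$. In that case its measure is $O(\kappa^{-1/2}M^{-2})$, so it also contributes $o(M)$.
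\end{proof}

\section{Euclidean Limits of Bounded Sequences of Solutions}\label{sec-bubbles}

In this section, $u_n$ is a sequence of solutions on $[0,T_n]\times\M$ such that
\begin{equation}\label{setting}
\sup_t\|u_n(t)\|_*\le K,\qquad Z_{[0,T_n]}(u_n)\le A,\qquad T_n\to0\ \text{ if }\M=\tor^3.
\end{equation}
On both domains, the local theory gives
\begin{equation}\label{L4sum}
\sum_NN^3\|P_Nu_n\|_{L^4([0,T_n])}^4\le C(K,A).
\end{equation}

A \emph{frame} is a sequence $p_n=(N_n,t_n,x_n)$ with $N_n$ dyadic, $t_n\in[0,T_n]$, $x_n\in\M$, and $\inf_nN_n^2T_n>0$. On the torus this forces $N_n\to\infty$. Put
\[
d(p,p'):=|\log(N/N')|+N^2|t-t'|+N\operatorname{dist}(x,x').
\]
Two frames are \emph{orthogonal} if $d(p_n,p_n')\to\infty$. Given a frame, define
\[
\tilde u_n(s,y):=N_n^{-1/2}u_n(t_n+N_n^{-2}s,\ x_n+N_n^{-1}y),\qquad y\in\R^3,
\]
for $s\in[a_n,b_n]:=[-N_n^2t_n,N_n^2(T_n-t_n)]$. We extend $\tilde u_n$ continuously to $s\in\R$, constant in $s$ on each side of this interval. Passing to a subsequence, $a_n\to a\in[-\infty,0]$ and $b_n\to b\in[0,\infty]$. Let $\tilde I=[a,b]\cap\R$.

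\begin{lemma}\label{Bubble}
Along a subsequence, there are unitary operators $U_n$ on $\h$ such that $U_n\tilde u_n$ converges in $L^2_{\rm loc}(\R^3;\h)$, locally uniformly in $s$. The limit $v$ is a solution on $\tilde I\times\R^3$ in the sense of Proposition \ref{EuclLocal}, and $\|v\|_{L^{10}(\tilde I)}<\infty$.
\end{lemma}

\begin{proof}
The functions $\tilde u_n(s)$ are bounded in $H^1$ on unit balls, uniformly in $n$, $s$, and the ball. By the equation, $\pd_s\tilde u_n$ is bounded in $H^{-1}_{\rm loc}$. Hence the $\tilde u_n$ are equicontinuous in $s$ with values in $L^2_{\rm loc}$.

List the averages of $\tilde u_n(s)$ over dyadic cubes, for rational $s$, as $h_{n,1},h_{n,2},\ldots\in\h$, in an order independent of $n$. Let $\{e_k\}$ be the standard basis of $\h$. By Gram--Schmidt, there is a unitary $U_n$ with $U_nh_{n,k}\in\operatorname{span}(e_1,\dots,e_k)$ for all $k\le n$. Along a diagonal subsequence, $U_nh_{n,k}$ converges in norm for every $k$. Poincar\'e's inequality and equicontinuity now give the asserted convergence.

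By interpolation, the convergence also holds in $L^5_{\rm loc}$. We may therefore pass to the limit in Duhamel's formula tested against Schwartz functions. Lower semicontinuity and \eqref{L10} give $v\in L^\infty_t\dot H^1\cap L^{10}(\tilde I)$.

Let $v'$ be the solution of Proposition \ref{EuclLocal} with $v'(0)=v(0)$. Since $F(v)-F(v')\in L^2_{t,x}$ on compact time intervals, $v-v'\in L^{10/3}_{t,x}$ there. On an interval that starts or ends at a time where $v=v'$,
\[
\|v-v'\|_{L^{10/3}}\lesssim\big(\|v\|_{L^{10}}+\|v'\|_{L^{10}}\big)^4\|v-v'\|_{L^{10/3}}.
\]
Thus $v=v'$ wherever both are defined. By Proposition \ref{EuclLocal}(i), $v'$ exists on all of $\tilde I$.
\end{proof}

We call $v$ a \emph{bubble}. Its \emph{incoming state} is the $\dot H^1$ limit
\[
\phi:=\lim_{s\downarrow a}e^{-is\D}v(s).
\]
The next lemma shows that $\phi$ is already present in the initial data. It plays the role of the weak scattering property in \cite{Kw}.

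\begin{lemma}\label{Bessel}
Let $\psi$ be a test profile and $g_n(t):=U_n^{-1}e^{i(t-t_n)\D}\psi^{N_n}(\cdot-x_n)$. Then
\begin{equation}\label{incoming}
\la\n u_n(0),g_n(0)\ra_{L^2(\M)}\to\la\n\phi,\psi\ra_{L^2(\R^3)}.
\end{equation}
If $\phi^1,\dots,\phi^J$ are the incoming states of bubbles in pairwise orthogonal frames, then $\sum_j\|\n\phi^j\|_2^2\le K^2$.
\end{lemma}

\begin{proof}
For $s\in[a_n,b_n]$ and $t=t_n+N_n^{-2}s$, set
\[
\omega_n(s):=\la\n u_n(t),g_n(t)\ra_{L^2(\M)}=\int_{\R^3}\la\n U_n\tilde u_n(s),e^{is\D}\psi\ra\,dy.
\]
If $s_n\to s\in\R$, then $\omega_n(s_n)\to\la\n e^{-is\D}v(s),\psi\ra$. This proves \eqref{incoming} when $a$ is finite. If $a=-\infty$, then for fixed $s<0$ and large $n$,
\[
|\omega_n(s)-\omega_n(a_n)|\le\int_0^{t_n-|s|N_n^{-2}}\!\!\int_\M|\n F(u_n)||g_n|\,dx\,dt.
\]
The right side tends to zero when we let $n\to\infty$ and then $s\to-\infty$. On $\R^3$, this holds because $\n F(u_n)$ is bounded in $L^{10/7}_{t,x}$ and $e^{is\D}\psi\in L^{10/3}(\R)$. On $\tor^3$, $u_n$ is bounded in $X^1$. By Lemma \ref{SixLin}, the integral is then at most $C(K,A)$ times the $\Sigma$ norm of $g_n$ on $\{|s|N_n^{-2}\le|t-t_n|\le T_n\}$, and Lemma \ref{Extinction} applies. This proves \eqref{incoming}.

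Next, let $g_n$ and $g_n'$ come from orthogonal frames. We claim that their inner product, which does not depend on time, tends to zero. Along subsequences there are three cases. If $|\log(N_n/N_n')|\to\infty$, the Fourier supports are eventually disjoint. If $N_n\sim N_n'$ and $N_n^2|t_n-t_n'|\to\infty$, then $\|g_n(t_n')\|_\infty\|g_n'(t_n')\|_1\to0$, by the dispersive estimate or Lemma \ref{Extinction}. In the remaining case $N_n\operatorname{dist}(x_n,x_n')\to\infty$, and the claim follows from the decay of Schwartz functions.

Expanding $\|\n u_n(0)-\sum_jg_n^j(0)\|_2^2\ge0$, we find
\[
\sum_j\big(2\re\la\n\phi^j,\psi^j\ra-\|\psi^j\|_2^2\big)\le K^2.
\]
Now let $\psi^j\to\n\phi^j$ in $L^2$.
\end{proof}

\begin{prop}\label{LargeBubble}
For all $K,A_0>0$ there is $A>0$ with the following property. If \eqref{setting} holds with $Z_{[0,T_n]}(u_n)=A$, then a subsequence has a bubble with $Z_{\tilde I}(v)>A_0$.
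\end{prop}

\begin{proof}
By Proposition \ref{EuclLocal}(iii), there is $C_0=C_0(A_0)$ such that every bubble with $Z_{\tilde I}(v)\le A_0$ satisfies $Z_{\tilde I}(v)\le C_0\|\n\phi\|_2^2$. We take $A=C_0K^2+2$.

For small $\e>0$, let $\mathcal P_n$ be the set of triples $(N,t,x)$ with $t\in[0,T_n]$, $N^2T_n\ge\e$, and $|P_Nu_n(t,x)|\ge\e N^{1/2}$. A frame with $p_n\in\mathcal P_n$ gives a bubble with $|P_1v(0,0)|\ge\e$. By Bernstein's inequality and Proposition \ref{EuclLocal}(iii), such a bubble has $\|\n\phi\|_2\gtrsim\e$.

We select frames from $\mathcal P_n$ one at a time, each orthogonal to the earlier ones, passing to a subsequence at each step. By Lemma \ref{Bessel}, this process stops after finitely many steps, say $J\ge0$. Then there is $d_0$ such that, for large $n$, every $p\in\mathcal P_n$ satisfies $d(p_n^j,p)\le d_0$ for some $j\le J$.

We split $Z(u_n)=\sum_N\iint N^2|P_Nu_n|^6$ into three parts. The frequencies with $N^2T_n<\e$ contribute $O(\e K^6)$. The points where $|P_Nu_n|<\e N^{1/2}$ contribute at most $\e^2C(K,A)$, by \eqref{L4sum}. Finally, $P_NU_n\tilde u_n\to P_Nv$ locally uniformly in each frame. Thus the points within distance $d_0$ of $p_n^j$ contribute at most $Z(v^j)+o(1)$. For small $\e$ we obtain $A\le1+\sum_jZ(v^j)$. If all the bubbles had $Z(v^j)\le A_0$, Lemma \ref{Bessel} would give $A\le1+C_0K^2$, which is false.
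\end{proof}

\begin{lemma}\label{BubbleEnergy}
Suppose also that $u_n(0)\in\cA(E_n)$ with $E_n\to E_0<E^\sharp$. Then every bubble takes its values in the Euclidean set $\cA(E_0)$. If $\M=\R^3$, then
\begin{equation}\label{remainder}
\limsup_{n\to\infty}\big\|\n\big(U_n\tilde u_n(a_n)-e^{ia_n\D}\phi\big)\big\|_2^2\le3\big(E_0-E(v)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $s_n\in[a_n,b_n]$ converge to $s\in\R$, and let $f_n=u_n(t_n+N_n^{-2}s_n)$. By \eqref{trap}, $\|f_n\|_*^2\le3E_n$, so $\|\n v(s)\|_2^2\le3E_0$. For $\varphi\in C_c^\infty(\R^3;\h)$, put $r_n=f_n-N_n^{1/2}U_n^{-1}\varphi(N_n(\cdot-x_n))$, regarded as a function on $\M$. Weak convergence of the gradients and strong convergence in $L^5_{\rm loc}$ give
\begin{align*}
\|f_n\|_*^2-\|r_n\|_*^2&\to\|\n v(s)\|_2^2-\|\n(v(s)-\varphi)\|_2^2,\\
\|f_n\|_6^6-\|r_n\|_6^6&\to\|v(s)\|_6^6-\|v(s)-\varphi\|_6^6.
\end{align*}
If $\varphi$ is close to $v(s)$, then \eqref{trap} applies to $r_n$ for large $n$. Hence
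\[
\limsup_{n\to\infty}\tfrac13\|r_n\|_*^2\le E_0-E(v)+E(v(s)-\varphi).
\]
Letting $\varphi\to v(s)$ in $\dot H^1$ shows that $E(v)\le E_0$. If $a$ is finite, the choice $s_n=a_n$ also gives \eqref{remainder}.

Suppose that $\M=\R^3$ and $a=-\infty$, and let $r_n=U_n\tilde u_n(a_n)-e^{ia_n\D}\phi$. By \eqref{incoming}, $e^{-ia_n\D}r_n\rightharpoonup0$ in $\dot H^1$. Moreover, $\|e^{is\D}\phi\|_6\to0$ as $s\to-\infty$. It follows that $E(v)=\frac12\|\n\phi\|_2^2$, and that
\[
\|\n r_n\|_2^2=\|\n u_n(0)\|_2^2-\|\n\phi\|_2^2+o(1),\qquad E(r_n)=E(u_n)-E(v)+o(1).
\]
Now \eqref{remainder} follows from \eqref{trap}.
\end{proof}

\section{Construction of a Minimal Solution on $\R^3$}\label{sec-minimal}

For $E_0<E^\sharp$, let $\cZ(E_0)$ be the supremum of $Z_I(u)$ over all solutions on $I\times\R^3$ with values in $\cA(E_0)$. It is finite for small $E_0$. Let $E_c>0$ be the supremum of the $E_0<E^\sharp$ with $\cZ(E_0)<\infty$. We want to show that $E_c=E^\sharp$. \emph{In Sections \ref{sec-minimal} to \ref{sec-functional}, we assume to the contrary that $E_c<E^\sharp$.}

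By a \emph{symmetry} we mean a composition of a translation, an $\dot H^1$-preserving dilation, and a unitary operator on $\h$. We write $Z_\pm(u)$ for the value of $Z$ on the part of the maximal lifespan where $\pm t\ge0$.

\begin{lemma}\label{PS}
Suppose that $u_n(0)\in\cA(E_n)$, $E_n\to E_c$, and $Z_\pm(u_n)\to\infty$ for both signs. Then, after applying symmetries, a subsequence of $u_n(0)$ converges in $\dot H^1$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be small. Take $A$ from Proposition \ref{LargeBubble} with $A_0=\cZ(E_c-\eta)$, and choose $T_n$ with $Z_{[0,T_n]}(u_n)=A$. We obtain a bubble with $Z(v)>A_0$. By Lemma \ref{BubbleEnergy} it has values in $\cA(E_c)$, so $E(v)>E_c-\eta$. The left side of \eqref{remainder} is therefore at most $3\eta$.

If $a=-\infty$, this implies $\|e^{it\D}u_n(0)\|_{L^{10}((-\infty,0])}\lesssim\eta^{1/2}+o(1)$. For small $\eta$, Proposition \ref{EuclLocal}(ii) then contradicts $Z_-(u_n)\to\infty$. Thus $a$ is finite. Up to symmetries, a subsequence of $u_n(0)$ therefore lies within $2\eta^{1/2}$ of the fixed function $v(a)$.

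Repeat this along nested subsequences with $\eta=4^{-k}$. Since symmetries are isometries, we can then choose them successively so that a diagonal subsequence becomes a Cauchy sequence.
\end{proof}

\begin{prop}\label{Minimal}
There is a global solution $u$ with values in $\cA(E_c)$, a continuous function $\ell:\R\to(0,1]$, and points $x(t)\in\R^3$, such that
\begin{equation}\label{tight}
\lim_{r\to\infty}\ \sup_{t\in\R}\Big[\int_{|x-x(t)|\ge r\ell(t)}\big(|\n u|^2+|u|^6\big)dx+\|\n P_{\le1/(r\ell(t))}u(t)\|_2^2\Big]=0
\end{equation}
and, uniformly in $t$,
\begin{equation}\label{lower}
\|u(t)\|_6\gtrsim1,\quad\|u(t)\|_5^5\gtrsim\ell(t)^{1/2},\quad\iint\Gamma_{\ell(t)}(x-y)\rho(x)\rho(y)\,dx\,dy\gtrsim\ell(t)^4.
\end{equation}
\end{prop}

\begin{proof}
Let $\cC$ be the set of data in $\cA(E_c)$ whose solutions have $Z_+=Z_-=\infty$. It is invariant under the flow and the symmetries. The definition of $E_c$, with a suitable choice of time origins, provides a sequence as in Lemma \ref{PS}. By Proposition \ref{EuclLocal}(iv), the limit of any such sequence belongs to $\cC$. Hence $\cC$ is nonempty and sequentially compact modulo symmetries.

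For $f\ne0$, define $\ell(f)>0$ by $\|e^{\ell(f)^2\D}\n f\|_2=\frac12\|\n f\|_2$. This function is continuous, scales like a length, and is invariant under translations and unitary operators. So $\{f\in\cC:\ell(f)=1\}$ is sequentially compact modulo the last two symmetries. For a solution in $\cC$, let $\ell(t)=\ell(u(t))$, and let $x(t)$ maximize $\int_{B(x,\ell(t))}|u(t)|^6$. Compactness gives \eqref{tight}, and together with Fatou's lemma it gives \eqref{lower}.

\emph{Solutions in $\cC$ are global.} We use the local mass, as in \cite{KM,KV5}. Suppose that the lifespan ends at $T<\infty$. By compactness and Proposition \ref{EuclLocal}(iv), $\ell(t)^2\lesssim T-t$. Splitting $u$ at frequency $1/(r\ell(t))$ and using \eqref{tight}, we see that $u(t)\to0$ in $L^2_{\rm loc}$ as $t\to T$. The equation gives
\[
\Big|\frac d{dt}\|\varphi_0(\cdot/R)u(t)\|_2\Big|\lesssim R^{-1}\|\n u(t)\|_2.
\]
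Thus $\|\varphi_0(\cdot/R)u(0)\|_2\lesssim T/R$ for all $R$, and $u=0$, which is impossible. Negative times are treated in the same way.

\emph{The scale can be taken bounded.} Fix a solution in $\cC$. We claim that $\ell(t)^2=o(|t|)$ as $|t|\to\infty$. Otherwise, there are $|t_n|\to\infty$ with $-t_n/\ell(t_n)^2\to s\in\R$. The solutions rescaled at time $t_n$ to unit scale converge, modulo symmetries and along a subsequence, to a global solution $v$ in $\cC$. Then $\ell(v(s))=\lim\ell(0)/\ell(t_n)=0$, which is absurd.

We may therefore choose $t_n$ maximizing $n\ell(t)^2-|t|$ over $\R$. Then $\ell(t)^2\le\ell(t_n)^2+|t-t_n|/n$ for all $t$. After rescaling at time $t_n$ to unit scale, this reads $\ell_n(s)^2\le1+|s|/n$. A limit of these rescaled solutions lies in $\cC$ and has $\ell\le1$.
\end{proof}

We fix this solution in the next two sections, where implicit constants may depend on it.

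\section{Low Frequency Estimates for the Minimal Solution}\label{sec-low}

We first note that $e^{-it\D}u(t)\rightharpoonup0$ in $\dot H^1$ as $t\to\pm\infty$. Indeed, by \eqref{tight} and $\ell\le1$, $\n u(t)$ is concentrated in a ball of bounded radius, while $\|e^{it\D}\psi\|_\infty\to0$ for Schwartz $\psi$. Consequently, as weak limits in $\dot H^1$,
\begin{equation}\label{nowaste}
u(t)=i\sigma\int_0^\infty e^{-i\tau\D}F(u(t+\tau))\,d\tau=-i\sigma\int_0^\infty e^{i\tau\D}F(u(t-\tau))\,d\tau.
\end{equation}
We also need the refined Sobolev inequality of \cite{GMO},
\begin{equation}\label{refined}
\|f\|_4^2\lesssim\|\n f\|_2\,\sup_NN^{-1}\|f_N\|_\infty.
\end{equation}
To see it for $\h$-valued $f$, call the supremum $\beta$ and sum the pointwise bound $|f_N|\lesssim\min(N\beta,N^{-1}\cM|\n f|)$ over $N$.

In the scalar case, the next lemma and its proof are due to Su and Zhao \cite[Section 3]{SZ}; see also \cite[Section 3]{CH}.

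\begin{lemma}\label{L4}
The solution $u$ is bounded and continuous in time with values in $L^4(\R^3)$.
\end{lemma}

\begin{proof}
Let $b_N=N^{-1}\sup_t\|u_N(t)\|_\infty$, so that $b_N\lesssim N^{-1/2}$. By \eqref{refined}, it suffices to show that $\sup_Nb_N<\infty$. From \eqref{nowaste} and the dispersive and Bernstein inequalities,
\begin{equation}\label{disp}
\|u_N(t)\|_\infty\lesssim\int_0^\infty\min(N^3,\tau^{-3/2})\,\|P_NF(u(t+\tau))\|_1\,d\tau.
\end{equation}
In particular, $b_N\lesssim\sup_t\|P_NF(u)\|_1$.

Given $\eta>0$, use \eqref{tight} to choose $N_0$ such that $v=P_{\le N_0}u$ satisfies $\sup_t\|\n v\|_2\le\eta$. Then $\|F(u)-F(v)\|_1\lesssim\|u-v\|_3\le C(N_0)$. Write $v=v'+v''$ with $v'=P_{\le N/32}v$. Since $F$ is a quintic polynomial, $P_NF(v')=0$. By H\"older's inequality and \eqref{refined},
\begin{align*}
\|F(v)-F(v')\|_1&\lesssim\|v''\|_4^2\|v''\|_6^3+\|v''\|_2\|v'\|_6^3\|v'\|_\infty\\
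&\lesssim\eta^4\Big(\sup_{M\ge N/32}b_M+\sum_{M\le N}\frac MNb_M\Big).
\end{align*}
For $\delta>0$, the number $\beta_\delta=\sup_N\min(1,N/\delta)^{3/4}b_N$ is finite, and
\[
\min(1,N/\delta)^{3/4}b_M\le\max(1,N/M)^{3/4}\beta_\delta.
\]
Hence $\beta_\delta\le C(N_0)+C\eta^4\beta_\delta$. We fix $\eta$ small and let $\delta\to0$.
\end{proof}

It follows that
\[
\nu(t):=\|F(u(t))\|_1=\|u(t)\|_5^5
\]
is bounded and continuous. All error terms below will be measured by its maximal function $\mu:=\cM\nu$. By \eqref{lower}, $\ell\lesssim\nu^2\le\mu^2$.

\begin{lemma}\label{Maximal}
The following hold uniformly in $t$.
\begin{enumerate}[label=(\roman*)]
\item $\|\Gamma_s*\rho\|_\infty\lesssim s\mu^2$ for all $s>0$.
\item For every $\eta>0$ there is $C_\eta$ such that $\nu^2\le C_\eta\ell+\eta\mu^2$.
\item $\mu^{-1}\|e^{s^2\D}\rho\|_2\to0$ as $s\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
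Part (i) is the double Duhamel trick of \cite[Section 14]{CKSTT} and \cite[Section 3]{KV3}. For $\tau,\tau'>0$,
\[
\|e^{i\tau\D}\Gamma_s(\cdot-x)e^{i\tau'\D}\|_{L^1\to L^\infty}\lesssim\min\big\{(\tau+\tau')^{-3/2},\,s^3(\tau\tau')^{-3/2}\big\}\le\kappa(\tau)\kappa(\tau'),
\]
where $\kappa(\tau)=\min(\tau^{-3/4},s^{3/2}\tau^{-3/2})$. For the first bound, write $\Gamma_s$ as an average of plane waves and use Galilean invariance. For the second, apply the dispersive estimate twice. Now insert the two formulas \eqref{nowaste} in the two slots of $\int\Gamma_s(y-x)\la u,u\ra\,dy$. This form is bounded on $\dot H^1$, so the weak limits may be taken one after the other. Since $\kappa$ is decreasing with integral $6s^{1/2}$, we obtain
\[
\Gamma_s*\rho(t,x)\lesssim\int_0^\infty\kappa(\tau)\nu(t+\tau)\,d\tau\int_0^\infty\kappa(\tau')\nu(t-\tau')\,d\tau'\lesssim s\mu(t)^2.
\]

In the same way, \eqref{disp} gives $\|u_N(t)\|_\infty\lesssim N\mu(t)$. Write $u=u'+u''$ with $u'=P_{\le1/(r\ell(t))}u$. By \eqref{refined} and \eqref{tight},
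\[
\|u'\|_4^2\le\e(r)\mu,\qquad\|u''\|_2\lesssim r\ell,
\]
where $\e(r)\to0$ as $r\to\infty$. Therefore
\begin{align*}
\nu&\lesssim\|u'\|_4^2\|u'\|_6^3+\|u''\|_2^{1/2}\|u''\|_6^{9/2}\lesssim\e(r)\mu+(r\ell)^{1/2},\\
\|e^{s^2\D}\rho\|_2&\lesssim\|u'\|_4^2+s^{-3/2}\|u''\|_2^2\lesssim\e(r)\mu+s^{-3/2}r^2\ell^2.
\end{align*}
The first line gives (ii). The second gives (iii), because $\ell^2\le\ell^{1/2}\lesssim\mu$.
\end{proof}

\section{A Bounded Interaction Functional}\label{sec-functional}

The goal of this section is the following estimate.

\begin{prop}\label{Morawetz}
For every $\eta>0$ there is $C_\eta$ such that, for all $T>0$,
\[
\int_{-T}^T\ell(t)\,dt\le\frac{C_\eta}T+\eta\int_{-2T}^{2T}\mu(t)^2\,dt.
\]
\end{prop}

Let $\bj_a=\im\la\pd_au,u\ra$ and $\bT_{ab}=\re\la\pd_au,\pd_bu\ra$, with the inner product of $\h$ linear in the first slot. In the sense of distributions,
\[
\pd_t\rho=-2\pd_a\bj_a,\qquad\pd_t^2\rho=4\pd_a\pd_b\bT_{ab}-\D^2\rho+\tfrac43\sigma\D\rho^3.
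\]
These identities follow by mollification, since $u\in C_t\dot H^1$ and $F(u)\in L^1_{t,\rm loc}\dot H^1$. Define
\[
O_s(t):=\iint\Gamma_s(x-y)\rho(x)\rho(y)\,dx\,dy=s^3q(s),\qquad q(s):=\pi^{3/2}\|e^{s^2\D/8}\rho(t)\|_2^2.
\]
By Lemma \ref{L4}, $\rho\in C_tL^2$ and $\bj\in C_tL^{4/3}$, while $\bT,\rho^3\in C_tL^1$. Hence $O_s$ is $C^2$ in time, and $O_s''=8\cB[\Gamma_s]$, where
\begin{equation}\label{Bdef}
\begin{aligned}
\cB[k]:={}&\iint D^2k(x-y):\big[\rho(y)\bT(x)-\bj(x)\otimes\bj(y)\big]\,dx\,dy\\
&+\iint\Big[\frac\sigma3\D k(x-y)\rho(x)^3-\frac14\D^2k(x-y)\rho(x)\Big]\rho(y)\,dx\,dy.
\end{aligned}
\end{equation}
Young's inequality gives $O_s\lesssim s^3$ and $|O_s''|\lesssim s^{-1/2}+s^{-1}$.

Let $\Lambda$ be a large constant. Since $q$ is positive and decreasing, there is a unique $R=R(t)>0$ with
\begin{equation}\label{Rdef}
q(R)=R/\Lambda.
\end{equation}
It is continuous in $t$, and $O_s<s^4/\Lambda$ exactly when $s>R$. By \eqref{lower}, $O_s\gtrsim\ell^4$ for $s\ge\ell$. Together with $q\lesssim1$, this gives, for large $\Lambda$,
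\begin{equation}\label{Rbounds}
\Lambda^{1/4}\ell(t)\lesssim R(t)\lesssim\Lambda.
\end{equation}

For $0<\e<1$ and $S_1\ge\sup_tR(t)$, let $S_2=\e^{-1/\e}S_1$ and
\[
\chi(s):=\begin{cases}1,&s\le S_1,\\(S_1/s)^\e,&S_1\le s\le S_2,\\ \e(S_2/s)^5,&s\ge S_2.\end{cases}
\]
Our functional is
\[
\cV(t):=-\int_0^\infty\chi(s)\min\big\{O_s(t),\,s^4/\Lambda\big\}\,ds.
\]
It is bounded on $\R$, because $O_s\lesssim s^3$. For $O\in C^2(\R)$ and a constant $c$, Kato's inequality states that $(\min\{O,c\})''\le\mathbf 1_{\{O<c\}}O''$ in the sense of distributions. We apply this for each $s$ and integrate, which is allowed because $R(t)$ is locally bounded below. The result is
\begin{equation}\label{Kato}
\cV''(t)\ge8\cB[k_{R(t)}],\qquad k_R:=-\int_R^\infty\chi(s)\Gamma_s\,ds.
\end{equation}

We now fix $t$ and bound $\cB[k_R]$ from below. Let $\hat z=z/|z|$ and $\Pi_z=\mathrm{Id}-\hat z\otimes\hat z$, and define the positive functions
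\[
a:=2\int_R^\infty\chi(s)\frac{\Gamma_s}{s^2}\,ds,\qquad b:=\frac{2\Gamma_R}R,\qquad m:=2\int_{S_1}^\infty|\chi'(s)|\frac{\Gamma_s}s\,ds.
\]
We have $\n k_R=az$. With $r=|z|$, the identity $s^{-2}\pd_r(r\Gamma_s)=-\pd_s(s^{-1}\Gamma_s)$ and an integration by parts give $\pd_r(ra)=b-m$. Hence
\[
H:=D^2k_R+m\,\mathrm{Id}=(a+m)\Pi_z+b\,\hat z\otimes\hat z\ge0.
\]
We compare $H$ with
\[
w(z):=\frac{\chi(\max(|z|,R))}{\max(|z|,R)}.
\]
Since $s|\chi'|\le5\chi$, the function $w$ varies by a bounded factor on balls of radius $R$ and on dyadic annuli.

\begin{lemma}\label{Kernel}
The following hold with absolute constants.
\begin{enumerate}[label=(\roman*)]
\item $\int_R^\infty\chi(s)s^{-2}\Gamma_{2s}\,ds\lesssim w$, $\ \tr H\sim w$, and $|\n H|\lesssim w/R$.
\item For real $\varphi\in\dot H^1(\R^3)$,
\[
\int w\varphi^6\,dz\lesssim\|\n\varphi\|_2^4\Big(\int\n\varphi\cdot H\n\varphi\,dz+\sup_{r\ge R}r^{-3}\int_{|z|\le r}\varphi^2\,dz\Big).
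\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=\max(|z|,R)$. The first bound in (i) follows from $\chi(s)\le\max(1,r/s)^5\chi(r)$. The range $r\le s\le2r$ shows that $a\gtrsim w$. Also, $m\le5a\lesssim w$ and $b\lesssim R^{-1}(R/r)^6\le w$. Finally, $|D^j\Gamma_s|\lesssim s^{-j}\Gamma_{2s}$, which gives the bound for $\n H$.

For (ii), let $r_j=2^jR$, $\Omega_0=\{|z|\le R\}$, and $\Omega_j=\{r_{j-1}<|z|\le r_j\}$ for $j\ge1$. Put $\alpha_j=\int_{\Omega_j}(|\n\varphi|^2+r_j^{-2}\varphi^2)$. By Hardy's inequality, $\sum_j\alpha_j\lesssim\|\n\varphi\|_2^2$. The Gagliardo--Nirenberg inequality $\|f\|_6^3\lesssim\prod_i\|\pd_if\|_2$ on $\R^3$ implies, by reflection and cutoff, that $\|f\|_6^3\lesssim\prod_i(\|\pd_if\|_2+\|f\|_2)$ on a unit box.Cover $\Omega_j$ by a bounded number of boxes in polar coordinates, and rescale. Retaining one of the angular factors, we find
\[
\int_{\Omega_j}\varphi^6\lesssim\alpha_j^2\int_{\Omega_j}\big(|\Pi_z\n\varphi|^2+r_j^{-2}\varphi^2\big),\qquad j\ge1.
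\]
On $\Omega_0$, the same bound holds with $\n\varphi$ in place of $\Pi_z\n\varphi$, by Sobolev embedding. Now $H\gtrsim w\Pi_z$ everywhere, $H\gtrsim w\,\mathrm{Id}$ on $\Omega_0$, and $w\lesssim1/r_j$ on $\Omega_j$. Multiply by $w$ and sum over $j$.
\end{proof}

Let $g=|u(t)|$. The ground state gap enters the Morawetz argument only through the next lemma, which is the directional gap of \cite{SZ}.

\begin{lemma}\label{Gap}
There is $\delta>0$ such that $\|\omega\cdot\n g\|_2^2+\frac\sigma3\|g\|_6^6\ge\delta$ for all $t$ and all unit vectors $\omega$.
\end{lemma}

\begin{proof}
By \eqref{lower}, $V:=\|g\|_6^6\gtrsim1$, so we may assume that $\sigma=-1$. Then $V\le G$ and $E(g)\le E_c<G/3$. Write $\|\omega\cdot\n g\|_2^2=\theta V/3$ and $\beta=\|\Pi_\omega\n g\|_2^2$. Apply \eqref{Sob} after a dilation in the direction $\omega$, and optimize. This gives $V\le\frac{27}{4G^2}\beta^2\cdot\theta V/3$, that is, $\beta\ge\frac23G\theta^{-1/2}$. Therefore
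\[
E_c\ge\frac\beta2+\frac{(\theta-1)V}6\ge\frac G3\theta^{-1/2}+\frac{(\theta-1)V}6.
\]
If $\theta\le1$, the right side is at least $\frac G3(\theta^{-1/2}-\frac{1-\theta}2)\ge\frac G3$, a contradiction. So $\theta>1$, and then $\theta\ge(G/(3E_c))^2>1$ uniformly.
\end{proof}

\begin{lemma}\label{Coercive}
There are constants $\Lambda$ and $c_0>0$, independent of $t$, $\e$, and $S_1$, such that
\[
\iint\Big[\n g(x)\cdot H(x-y)\n g(x)+\frac\sigma3\tr H(x-y)\,g(x)^6\Big]\rho(y)\,dx\,dy\ge c_0\,w*\rho(x(t))-q(R).
\]
\end{lemma}

\begin{proof}
Write $x_0=x(t)$. Given a small $\eta_0>0$, use \eqref{tight} to choose $r_0$ so that the $L^2$ norm of $\n g$ and the $L^6$ norm of $g$ outside $B(x_0,r_0\ell)$ are at most $\eta_0$. Let $B=B(x_0,2r_0\ell)$. By \eqref{Rbounds}, $2r_0\ell\le\eta_0R$ once $\Lambda$ is large.

Fix $y$, and let $w_0=w(x_0-y)$. For $x\in B$, Lemma \ref{Kernel}(i) gives $|H(x-y)-H(x_0-y)|\lesssim\eta_0w_0$. Diagonalizing the nonnegative matrix $H(x_0-y)$ and applying Lemma \ref{Gap}, we get
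\[
\int_B\Big[\n g\cdot H\n g+\frac\sigma3g^6\tr H\Big]dx\ge\delta\tr H(x_0-y)-C\eta_0w_0.
\]

For the exterior, take a cutoff $0\le\zeta\le1$ that vanishes on $B(x_0,r_0\ell)$, equals $1$ outside $B$, and has $|\n\zeta|\lesssim(r_0\ell)^{-1}$. By H\"older's inequality, $\|\n(\zeta g)\|_2\lesssim\eta_0$. Lemma \ref{Kernel}(ii), centered at $y$ and applied to $\zeta g$, gives
\[
\int_{B^c}g^6\tr H\,dx\lesssim\eta_0^4\Big(\int_{B^c}\n g\cdot H\n g\,dx+\eta_0^2w_0+\cM_R\rho(y)\Big),
\]
where $\cM_R\rho(y)=\sup_{r\ge R}r^{-3}\int_{B(y,r)}\rho$. For small $\eta_0$, the first term is absorbed by the exterior kinetic term. The full integral in $x$ is thus at least $c_0w_0-C\eta_0^4\cM_R\rho(y)$.

It remains to integrate against $\rho(y)$. Let $\tilde\rho=e^{R^2\D/8}\rho$. For $|y-y'|\le R$ we have $\cM_R\rho(y)\lesssim\cM\tilde\rho(y')$, and so $\cM_R\rho\lesssim e^{R^2\D/8}\cM\tilde\rho$. Consequently
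\[
\int\rho\,\cM_R\rho\lesssim\int\tilde\rho\,\cM\tilde\rho\lesssim\|\tilde\rho\|_2^2\lesssim q(R),
\]
with absolute constants. We fix $\eta_0$ small, then $r_0$, and then $\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Morawetz}]
Fix $\Lambda$ as in Lemma \ref{Coercive}. We insert $D^2k_R=H-m\,\mathrm{Id}$ and $\D k_R=\tr H-3m$ in \eqref{Bdef}, and estimate three groups of terms.

\emph{The terms with $H$.} For $\omega\in\R^3$, the Cauchy--Schwarz inequality in $\h$ gives
\[
\rho\,(\omega\cdot\bT\omega)\ge|\la\omega\cdot\n u,u\ra|^2=\rho\,(\omega\cdot\n g)^2+(\omega\cdot\bj)^2.
\]
Thus $\bT\ge\n g\otimes\n g+\bj\otimes\bj/\rho$ where $\rho>0$, while $\n g=\bj=0$ almost everywhere on $\{\rho=0\}$. Since $H$ is even and nonnegative, symmetrizing in $x$ and $y$ as in \cite{PV} shows that
\[
\iint H(x-y):\Big[\frac{\rho(y)}{\rho(x)}\bj(x)\otimes\bj(x)-\bj(x)\otimes\bj(y)\Big]dx\,dy\ge0.
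\]
By Lemma \ref{Coercive}, the terms with $H$ contribute at least $c_0\,w*\rho(x(t))-q(R)$.

\emph{The terms with $m$.} Since $|\bj|\le\rho^{1/2}|\n u|$, these are bounded in absolute value by $2\int(m*\rho)(|\n u|^2+|u|^6)\,dx$. By Lemma \ref{Maximal}(i), $m*\rho\lesssim\mu^2\int|\chi'|=\mu^2$ everywhere. By \eqref{tight} and $\ell\le1$, the region $|x-x(t)|\ge S_1$ therefore contributes $o(1)\mu^2$ as $S_1\to\infty$.

If $|x-x(t)|\le S_1\le s$, then $\Gamma_s(x-y)\lesssim\Gamma_{2s}(x(t)-y)$. Using Lemma \ref{Maximal}(i) for $s\ge S_2$, and then Lemma \ref{Kernel}(i), we find for these $x$ that
\[
m*\rho(x)\lesssim\e\int_{S_1}^{S_2}\frac{\chi(s)}{s^2}\,\Gamma_{2s}*\rho(x(t))\,ds+\chi(S_2)\mu^2\lesssim\e\,w*\rho(x(t))+\e\mu^2.
\]

\emph{The term with $\D^2k_R$.} By Plancherel's theorem, with the unitary Fourier transform, it equals
\[
\frac{\pi^{3/2}}4\int|\hat\rho(\xi)|^2\int_R^\infty\chi(s)s^3|\xi|^4e^{-s^2|\xi|^2/4}\,ds\,d\xi.
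\]
We keep only $R\le s\le S_1$, and use
\[
\int_S^\infty s^3|\xi|^4e^{-s^2|\xi|^2/4}\,ds=8\big(1+S^2|\xi|^2/4\big)e^{-S^2|\xi|^2/4}.
\]
This gives the lower bound $2q(R)-Cq(S_1/2)$. By Lemma \ref{Maximal}(iii), $q(S_1/2)=o(1)\mu^2$ as $S_1\to\infty$.

Adding the three estimates, we obtain
\[
\cB[k_R]\ge q(R)+(c_0-C\e)\,w*\rho(x(t))-\big(C\e+o(1)\big)\mu^2.
\]
By \eqref{Rdef} and \eqref{Rbounds}, $q(R)\ge c_1\ell$, with $c_1>0$ independent of $\e$ and $S_1$. Choose $\e$ small and $S_1$ large. Then \eqref{Kato} becomes
\[
\cV''\ge8c_1(\ell-\eta\mu^2).
\]
Finally, test this against $\theta(t/T)$, where $0\le\theta\le1$ is smooth, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. Since $\cV$ is bounded, the left side is $O(1/T)$.
\end{proof}

\section{Proof of the Main Results}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{EuclThm}]
Suppose that $E_c<E^\sharp$, and let $u$ be the solution of Proposition \ref{Minimal}. We absorb the maximal function as in \cite{SZ} and \cite[Lemma 2.5]{LX}. Since $\nu$ is bounded,
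\[
\Theta(T):=\sup_{S\ge T}\frac1S\int_{-S}^S\nu^2\,dt
\]
is finite. On $[-2T,2T]$, the maximal function of $\nu\mathbf 1_{\{|t|>4T\}}$ is $O(\Theta(T)^{1/2})$, by Cauchy--Schwarz. Applying the maximal theorem to the rest of $\nu$, we get
\[
\int_{-2T}^{2T}\mu^2\,dt\lesssim T\,\Theta(T).
\]
Use Lemma \ref{Maximal}(ii) with a small $\eta$, and then Proposition \ref{Morawetz} with a still smaller one. This gives
\[
\frac1T\int_{-T}^T\nu^2\,dt\le\frac C{T^2}+\frac12\Theta(T),\qquad T>0.
\]
The right side is nonincreasing in $T$, so $\Theta(T)\le2C/T^2$. Hence $\int_{-T}^T\nu^2\le2C/T$ for all $T$, and $u=0$. This contradicts \eqref{lower}.

Thus $\cZ(E_0)<\infty$ for all $E_0<E^\sharp$. The theorem now follows from \eqref{L10} and Proposition \ref{EuclLocal}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TorusThm}]
Let $E_0=E_*(u_0)$. We may assume that $u_0\ne0$. Take $A$ from Proposition \ref{LargeBubble} with $K^2=3E_0$ and $A_0=\cZ(E_0)$, which we now know to be finite.

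We claim that there is $\tau=\tau(E_0)>0$ such that $Z_I(u)\le A$ for every solution on $I\times\tor^3$ with values in $\cA(E_0)$ and $|I|\le\tau$. If not, then after translating in time and shortening the intervals, we find such solutions $u_n$ with $Z_{[0,T_n]}(u_n)=A$ and $T_n\to0$. Proposition \ref{LargeBubble} produces a bubble with $Z(v)>\cZ(E_0)$. By Lemma \ref{BubbleEnergy}, it is a Euclidean solution with values in $\cA(E_0)$. This contradicts the definition of $\cZ$.

Global existence, uniqueness, the bound \eqref{TorusBound}, and the Lipschitz dependence follow from the claim, Proposition \ref{TorusLocal}, and \eqref{L10}.
\end{proof}

\begin{rem}\label{SharpRem}
For $\sigma=-1$, the constant in \eqref{TorusBound} must diverge as $E_*(u_0)\uparrow G/3$. To see this, choose $\varphi_n\in C_c^\infty$ with $\varphi_n\to We_1$ in $\dot H^1$ and $\|\n\varphi_n\|_2^2<G$. If $N_n\to\infty$ fast enough, the data $N_n^{1/2}\varphi_n(N_n\cdot)$ on $\tor^3$ satisfy $\|u_n(0)\|_*^2<G$ and $E_*(u_n(0))\to G/3$. Suppose that the solutions existed on $[0,1]$ and were bounded in $X^1([0,1])$. Then Lemma \ref{Bubble}, with $T_n=1/N_n$ and the frame $(N_n,0,0)$, would give a solution in $L^{10}([0,\infty))$ whose data is $W$ times a unit vector. This is impossible, since that solution is stationary.
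\end{rem}

\section{Stability of Stationary States for All Time}\label{sec-stab}

We return to the defocusing system \eqref{NLSS} on $\tor^3$. By Proposition \ref{TorusLocal}, orthonormality of the $u_j$ is preserved. Theorem \ref{TorusThm} therefore gives a global isospectral flow for every trace class $\gamma\ge0$ with finite kinetic energy.

Let $f$ be a function of Casimir class in the sense of \cite[Definition 11.1]{CU}, such as $f(s)=e^{-\beta s}$ with $\beta>0$. Let $\Phi^*$ be the Legendre transform of $\Phi(s)=\int_s^\infty f$. The energy-Casimir functional of \cite{CU} is
\[
\mathcal H_f(\uu,\lu)=\sum_j\Phi^*(-\lambda_j)+2E(u).
\]
The associated stationary states $(\uu_0,\lu_0)$, with density $\rho_0$, are the complete orthonormal systems of eigenfunctions of $-\D+\rho_0^2$ whose eigenvalues $\mu_j$ satisfy $\lambda_{0,j}=f(\mu_j)$.

\begin{cor}
Let $(\uu_0,\lu_0)$ be such a stationary state. For every $\lu\in\ell^1$ with $\lambda_j\ge0$, and every orthonormal basis $\uu(0)\in H^1_{\lu}(\tor^3)$ of $L^2(\tor^3)$, the solution of \eqref{NLSS} is global and satisfies
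\[
\sup_{t\in\R}\ \frac13\|\rho(t)-\rho_0\|_{L^3(\tor^3)}^3\le\big|\mathcal H_f(\uu(0),\lu)-\mathcal H_f(\uu_0,\lu_0)\big|.
\]
\end{cor}

\begin{proof}
The inequality is proved in \cite[Theorem 12.3]{CU} on any forward interval of existence. By Theorem \ref{TorusThm} and time reversal, it holds on all of $\R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Au} T. Aubin, Probl\`emes isop\'erim\'etriques et espaces de Sobolev, \emph{J. Differential Geom.} 11 (1976), 573--598.

\bibitem{Bo} J. Bourgain, Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case, \emph{J. Amer. Math. Soc.} 12 (1999), 145--171.

\bibitem{BD} J. Bourgain and C. Demeter, The proof of the $l^2$ decoupling conjecture, \emph{Ann. of Math.} 182 (2015), 351--389.

\bibitem{CW} T. Cazenave and F. Weissler, The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$, \emph{Nonlinear Anal.} 14 (1990), 807--836.

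\bibitem{ChW} M. Chen and H. Wang, Global well-posedness for the energy-critical focusing NLS on $\tor^3$, arXiv:2611.07740.

\bibitem{CU} T. Chen and A. Bowles Urban, On the well-posedness and stability of cubic and quintic nonlinear Schr\"odinger systems on $\tor^3$, arXiv:2112.12119.

\bibitem{CH} P.-H. Chung and D. Han, Threshold scattering for the three-dimensional focusing energy-critical nonlinear Schr\"odinger equation, arXiv:2610.10658.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$, \emph{Ann. of Math.} 167 (2008), 767--865.

\bibitem{Do} B. Dodson, Global well-posedness and scattering for the focusing, cubic Schr\"odinger equation in dimension $d=4$, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019), 139--180.

\bibitem{GMO} P. G\'erard, Y. Meyer, and F. Oru, In\'egalit\'es de Sobolev pr\'ecis\'ees, \emph{S\'eminaire \'EDP, \'Ecole Polytechnique} (1996--1997), Exp. IV.

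\bibitem{HR} S. Hadama and A. Rout, Applications of renormalisation to orthonormal Strichartz estimates and the NLS system on the circle, arXiv:2604.00252.

\bibitem{HV} E. Hebey and M. Vaugon, Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 13 (1996), 57--93.

\bibitem{HTT} S. Herr, D. Tataru, and N. Tzvetkov, Global well-posedness of the energy-critical nonlinear Schr\"odinger equation with small initial data in $H^1(\tor^3)$, \emph{Duke Math. J.} 159 (2011), 329--349.

\bibitem{HKY} Y. Hong, S. Kwon, and H. Yoon, Global existence versus finite time blowup dichotomy for the system of nonlinear Schr\"odinger equations, \emph{J. Math. Pures Appl.} 125 (2019), 283--320.

\bibitem{IP} A. Ionescu and B. Pausader, The energy-critical defocusing NLS on $\tor^3$, \emph{Duke Math. J.} 161 (2012), 1581--1612.

\bibitem{KM} C. Kenig and F. Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case, \emph{Invent. Math.} 166 (2006), 645--675.

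\bibitem{KV5} R. Killip and M. Vi\c{s}an, The focusing energy-critical nonlinear Schr\"odinger equation in dimensions five and higher, \emph{Amer. J. Math.} 132 (2010), 361--424.

\bibitem{KV3} R. Killip and M. Vi\c{s}an, Global well-posedness and scattering for the defocusing quintic NLS in three dimensions, \emph{Anal. PDE} 5 (2012), 855--885.

\bibitem{KVT} R. Killip and M. Vi\c{s}an, Scale invariant Strichartz estimates on tori and applications, \emph{Math. Res. Lett.} 23 (2016), 445--472.

\bibitem{Kw} B. Kwak, Global well-posedness of the energy-critical nonlinear Schr\"odinger equations on $\tor^d$, arXiv:2411.18163.

\bibitem{LX} X. Liu and C. Xu, Nonradial critical-norm scattering for the 3D defocusing intercritical NLS, arXiv:2612.33021.

\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 261--290.

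\bibitem{St} N. Strunk, Global well-posedness of the energy-critical defocusing NLS on rectangular tori in three dimensions, \emph{Differential Integral Equations} 28 (2015), 1069--1084.

\bibitem{SZ} Q. Su and Z. Zhao, Scattering below the ground state for the three-dimensional focusing energy-critical NLS, arXiv:2609.30228.

\bibitem{Ta} G. Talenti, Best constant in Sobolev inequality, \emph{Ann. Mat. Pura Appl.} 110 (1976), 353--372.

\bibitem{TV} T. Tao and M. Vi\c{s}an, Stability of energy-critical nonlinear Schr\"odinger equations in high dimensions, \emph{Electron. J. Differential Equations} 2005, No. 118.

\bibitem{YZ} K. Yang and L. Zhao, Global well-posedness and scattering for mass-critical, defocusing, infinite dimensional vector-valued resonant nonlinear Schr\"odinger system, arXiv:1704.08976.

\bibitem{Yue} H. Yue, Global well-posedness for the energy-critical focusing nonlinear Schr\"odinger equation on $\tor^4$, \emph{J. Differential Equations} 280 (2021), 754--804.

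\end{thebibliography}

\end{document}
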